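\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\oa}{\bar{a}}
\newcommand{\ot}{\otimes}
\renewcommand{\L}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finite generation of Hochschild cohomology]
{A short proof of finite generation for the Hochschild cohomology of
some special biserial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16E40. Secondary: 16D50, 16G20.}

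\begin{abstract}
Snashall and Taillefer computed the Hochschild cohomology rings of a
family of self-injective special biserial algebras $\L_N$. They deduced
that these rings are finitely generated and that, modulo nilpotence,
they are commutative of Krull dimension two. We prove this theorem
without computing the cohomology, by one argument for all members of
the family and all fields. The argument also shows that the cohomology
with coefficients in any finite-dimensional bimodule is finitely
generated over a polynomial subring in two variables.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $\kk$ and integers $m,N\geq 1$. The quiver $\Q$ has vertex
set $\mathbb{Z}/m\mathbb{Z}$ and, for each vertex $i$, two arrows
$$\xymatrix@C=1.6cm{i\ar@/^/[r]^{a_i}& i+1.\ar@/^/[l]^{\oa_i}}$$
We compose paths from left to right and write $e_i$ for the idempotent
at $i$. Our subject is the finite-dimensional algebra
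$$\L_N=\kk\Q\big/\big(a_ia_{i+1},\ \oa_{i-1}\oa_{i-2},\
(a_i\oa_i)^N-(\oa_{i-1}a_{i-1})^N \ :\ i\in\mathbb{Z}/m\mathbb{Z}\big).$$
It is self-injective and special biserial. Members of this family
describe blocks of Drinfeld doubles of generalised Taft algebras
\cite{EGST} and tame blocks of restricted Lie algebras and infinitesimal
groups \cite{FS,FS2}.

Let $\N$ be the ideal that the homogeneous nilpotent elements generate
in the Hochschild cohomology ring $\HH^*(\L_N)$. The main theorem of
Snashall and Taillefer \cite[Theorem~8.1]{ST} says that $\HH^*(\L_N)$ is
finitely generated over $\kk$ and that the commutative algebra
$\HH^*(\L_N)/\N$ has Krull dimension~2. Their proof constructs a minimal
bimodule resolution, finds a basis of every cohomology group, lifts the
basis elements to chain maps and multiplies them. The calculation splits
into cases according to $m$, $N$ and the characteristic.

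For $N=1$ the algebra is Koszul, and there is a shorter route through
the graded centre of the Koszul dual, based on \cite{BGSS}. It was taken
by Erdmann and Solberg \cite{ES} and by Snashall and Taillefer
\cite{ST2}. For $N>1$ the algebra is not Koszul, and we know of no proof
other than that of \cite{ST} which covers the whole family.

Here we derive the full theorem from two facts about the elements
$x=\sum a_i$ and $y=\sum\oa_i$. First, if a Hochschild cocycle vanishes
on $(x,\dots,x)$ and on $(y,\dots,y)$, then its class is divisible by a
fixed class $\zeta$ of degree~2, whose coefficients are twisted by a
sign. Second, some cocycle $\eta$ of positive degree takes the value $1$
on both tuples. Induction on the degree then shows that $\HH^*(\L_N)$ is
a finitely generated module over $\kk[\eta,\zeta^2]$. No minimal
resolution or cohomology basis is needed, and there are no cases. We do
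not recover the explicit bases and presentations that \cite{ST} also
provides.

Several ingredients have earlier sources. We view $\L_N$ as the quotient
of an infinite-dimensional monomial algebra by one normal element, as
Gnedin does for Brauer graph algebras \cite[Section~3.2]{Gn}, and we use
Bardzell's complex \cite{Ba} for the monomial algebra. The resulting long
exact sequence is an instance of the change-of-rings sequence for a
normal non-zero-divisor in Su\'arez-\'Alvarez \cite[Section~4]{SA}. There
it is applied to finite generation in a setting where the larger algebra
has bimodule projective dimension at most one. In our setting that
dimension is infinite, which is why $\eta$ is needed. The induction with
an operator of degree~2 goes back to Gulliksen \cite{Gu}. We obtain
$\eta$ from cup powers of skew derivations; removing a twist of finite
order by taking powers is familiar from \cite{BO,MPSW}. None of these
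results is assumed below. We use only elementary homological algebra and
the general properties of Hochschild cohomology recalled in
Section~\ref{conv}.

Section~1 constructs $\zeta$ and Section~2 constructs $\eta$. Section~3
proves finite generation over $\kk[\eta,\zeta^2]$ and shows that this is
a polynomial ring. The last section deduces the theorem of \cite{ST},
together with the finiteness conditions (Fg1) and (Fg2) of \cite{EHSST}
for every $N$.

\section{A subcomplex of the bar resolution}

\subsection{Notation and conventions}\label{conv}

Write $\L=\L_N=S\oplus\rrad$, where $S=\bigoplus_i\kk e_i$ and $\rrad$
is the radical, generated by the arrows. Bimodules are $\kk$-central,
and $\Hom$ without a subscript denotes homomorphisms of $\L$-bimodules.
We use the reduced bar resolution $B$ of $\L$; see \cite{Ci}. Its terms
are the projective bimodules
$B_n=\L\ot_S\rrad^{\ot_S n}\ot_S\L$, and its differential is
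\begin{align*}
\partial[u_1|\cdots|u_n]={}&u_1[u_2|\cdots|u_n]
+\sum_{j=1}^{n-1}(-1)^j[u_1|\cdots|u_ju_{j+1}|\cdots|u_n]\\
&+(-1)^n[u_1|\cdots|u_{n-1}]u_n .
\end{align*}
For a bimodule $M$, the cohomology of $\Hom(B,M)$ is $\HH^*(\L,M)$, and
$\HH^*(\L)=\HH^*(\L,\L)$. An $n$-cochain is the same as an $S$-bimodule
map $\rrad^{\ot_S n}\to M$. If cochains $f$ and $h$ have degrees $n$ and
$k$ and values in $M$ and $M'$, their cup product is
$$(fh)(u_1,\dots,u_{n+k})=f(u_1,\dots,u_n)\ot h(u_{n+1},\dots,u_{n+k})
\in M\ot_\L M'.$$
It is associative, takes cocycles to cocycles and passes to cohomology,
where it gives the usual product on $\HH^*(\L)$. Graded commutativity
says that $\theta\xi=(-1)^{nk}\xi\theta$ for $\theta\in\HH^n(\L)$ and
$\xi\in\HH^k(\L,M)$; see \cite{Ge} or \cite[Theorem~1.1]{SS}.

\subsection{A normal element}

Put
$$x=\sum_i a_i,\qquad y=\sum_i\oa_i,\qquad w=(xy)^N-(yx)^N,\qquad
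A=\kk\Q/(x^2,y^2).$$
The defining relations of $\L$ are $e_ix^2$, $e_iy^2$ and $e_iw$, so
$\L=A/(w)$. The algebra $A$ has a basis of \emph{alternating paths}:
these are the paths, including the trivial ones, in which barred and
unbarred arrows alternate.

Let $\sigma$ be the automorphism of $A$, or of $\L$, which fixes $S$ and
negates every arrow. For a bimodule $M$, let $M_\sigma$ be $M$ with its
right action twisted by $\sigma$. Thus $(M_\sigma)_\sigma=M$. For
$\L$-bimodules we identify $M\ot_\L\L_\sigma$ with $M_\sigma$ by
$\mu\ot u\mapsto\mu u$.

\begin{lemma}\label{normal}
We have $wu=\sigma(u)w$ for all $u\in A$, and right multiplication by
$w$ is injective on $A$.
\end{lemma}

\begin{proof}
The element $w$ commutes with $S$, and $wx=(xy)^Nx=-xw$ and
$wy=-(yx)^Ny=-yw$. Since $S$, $x$ and $y$ generate $A$, the first claim
follows. If $p$ is an alternating path of positive length, then $pw$ is,
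up to sign, the unique alternating path that prolongs $p$ by $2N$
arrows. These paths are distinct and have length greater than $2N$. The
elements $e_iw$ are non-zero, have length $2N$ and start at distinct
vertices. So multiplication by $w$ sends the basis to a linearly
independent family.
\end{proof}

\subsection{The subcomplex $W$ and its homology}

\begin{definition}
Let $[x]_n=[x|\cdots|x]$ and $[y]_n=[y|\cdots|y]$ in $B_n$, with
$[x]_0=[y]_0=1\ot1$. Let $W_n\subseteq B_n$ be the sub-bimodule
generated by these two elements.
\end{definition}

Thus $W_n=\L\ot_SV_n\ot_S\L$, where $V_0=S$ and
$V_n=Sx^{\ot n}\oplus Sy^{\ot n}$ for $n\geq1$. As all $S$-bimodules are
semisimple, $W_n$ is a direct summand of $B_n$. Since $x^2=y^2=0$, we
have
\begin{equation}\label{diff}
\partial[u]_n=u[u]_{n-1}+(-1)^n[u]_{n-1}u\qquad\text{for }u=x,y.
\end{equation}
Hence $W$ is a subcomplex of $B$.

\begin{lemma}\label{homology}
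Multiplication induces an isomorphism $H_0(W)\cong\L$. Moreover
$H_1(W)\cong\L_\sigma$, and $H_n(W)=0$ for $n\geq2$.
\end{lemma}

\begin{proof}
Formula \eqref{diff} also defines a complex $P$ with terms
$P_n=A\ot_SV_n\ot_SA$, and $W=\L\ot_AP\ot_A\L$. Let $P^+$ be $P$
augmented by the multiplication map $P_0\to A$. Regard $S$ as the
quotient of $A$ by the arrows. Up to signs, $S\ot_AP^+$ is the complex
$$\cdots\longrightarrow A^2
\xrightarrow{\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)}A^2
\xrightarrow{\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)}A^2
\xrightarrow{(x\ \ y)}A\longrightarrow S\longrightarrow0 .$$
This is exact. Indeed, the basis of alternating paths shows that
$A=S\oplus xA\oplus yA$, and that left multiplication by $x$ and by $y$
has kernel $xA$ and $yA$ respectively.

The terms of $P^+$ are projective left $A$-modules, and the right
$A$-module $\L$ has a finite filtration whose factors are direct
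summands of $S$. Hence $\L\ot_AP^+$ is exact too. In other words, the
only homology of $P'=\L\ot_AP$ is $H_0(P')=\L$.

The terms of $P'$ are projective right $A$-modules, so
Lemma~\ref{normal} gives an exact sequence of complexes of
$\L$-$A$-bimodules
$$0\longrightarrow P'_\sigma\xrightarrow{\ p\,\mapsto\,pw\ }P'
\longrightarrow W\longrightarrow0 .$$
The induced map $\L_\sigma\to\L$ on $H_0$ is zero, because $w=0$ in
$\L$. The long exact homology sequence now gives all three claims.
\end{proof}

\subsection{The class $\zeta$}

\begin{proposition}\label{zeta}
There is a $2$-cocycle $\zeta$ with values in $\L_\sigma$ such that, for
every bimodule $M$, there is a long exact sequence
$$\cdots\to\HH^{n-2}(\L,M_\sigma)\xrightarrow{\ h\,\mapsto\,h\zeta\ }
\HH^n(\L,M)\xrightarrow{\ \res\ }H^n\Hom(W,M)\to\cdots,$$
where $\res$ is restriction to $W$.
\end{proposition}

\begin{proof}
The quotient $C=B/W$ is a complex of projective bimodules with $C_0=0$.
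By Lemma~\ref{homology}, its only homology is
$H_2(C)\cong H_1(W)\cong\L_\sigma$. In particular $C_2\to C_1$ is onto,
hence split, so there is a projection of $C_2$ onto its submodule of
cycles $Z_2$. Define $\zeta$ to be the composite
$$B_2\to C_2\to Z_2\to H_2(C)\cong\L_\sigma .$$
It is a cocycle, and $\zeta(x,x)=\zeta(y,y)=0$. Consider the bimodule
maps
$$B_n\to B_{n-2}\ot_\L\L_\sigma,\qquad
[u_1|\cdots|u_n]\mapsto[u_1|\cdots|u_{n-2}]\ot\zeta(u_{n-1},u_n),$$
taken to be zero for $n<2$. They commute with $\partial$, by the cocycle
identity for $\zeta$ at $(u_{n-2},u_{n-1},u_n)$, and they vanish on $W$.
So they define a chain map from $C$ to $B_\sigma$ shifted by two
degrees. By the choice of $\zeta$ it is an isomorphism on homology. Both
complexes consist of projectives and vanish in negative degrees, so it
is a homotopy equivalence.

As $\Hom(B_\sigma,M)=\Hom(B,M_\sigma)$, it follows that
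$h\mapsto h\zeta$ is an isomorphism
$\HH^{n-2}(\L,M_\sigma)\to H^n\Hom(C,M)$. Now apply $\Hom(-,M)$ to the
degreewise split sequence $0\to W\to B\to C\to0$ and take cohomology.
\end{proof}

\section{A cocycle of degree $2mN$}

From now on, $d=2mN$.

\begin{proposition}\label{eta}
There is a $d$-cocycle $\eta$ with values in $\L$ such that
$$\eta(x,\dots,x)=\eta(y,\dots,y)=1 .$$
\end{proposition}

\begin{proof}
Choose a field $L\supseteq\kk$ containing an element $q$ with $q^N=-1$,
and put $\L_L=L\ot_\kk\L$. The assignments
$$e_i\mapsto e_{i-1},\qquad a_i\mapsto-a_{i-1},\qquad
\oa_i\mapsto-q\,\oa_{i-1}$$
rescale $x^2$, $y^2$ and $w$, so they define an $L$-algebra automorphism
$g$ of $\L_L$. It satisfies $g^d=1$. Form the skew group algebra
$R=\bigoplus_{j=0}^{d-1}\L_Lt^j$, in which $tu=g(u)t$ and $t^d=1$. Thus
$$e_it=te_{i+1},\qquad tx=-xt,\qquad ty=-q\,yt .$$
Since $e_it\in e_iRe_{i+1}$, there is a derivation $D\colon\kk\Q\to R$
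with $D(S)=0$, $D(a_i)=e_it$ and $D(\oa_i)=0$. Its values lie in
$\L_Lt$, and $D(x)=t$, $D(y)=0$.

We check that $D$ kills the relations. Clearly $D(x^2)=tx+xt=0$ and
$D(y^2)=0$. Write $w=xv-vx$ with $v=y(xy)^{N-1}$. Each $x$ in $v$ stands
between two letters $y$, and $yty=0$, so $D(v)=0$. Also
$tv=(-1)^{N-1}(-q)^Nvt=vt$. Hence $D(w)=tv-vt=0$.

Therefore $D$ is a derivation on $\L$ vanishing on $S$, that is, a
$1$-cocycle with values in $R$. Its cup power
$$(u_1,\dots,u_d)\mapsto D(u_1)\cdots D(u_d)$$
is a cocycle with values in $\L_Lt^d=\L_L$. Choose a $\kk$-linear map
$L\to\kk$ fixing $1$, and compose with the induced bimodule map
$\L_L\to\L$. The result is a cocycle $\eta_x$ with
$\eta_x(x,\dots,x)=1$ and $\eta_x(y,\dots,y)=0$.

The reflection $e_i\mapsto e_{-i}$, $a_i\leftrightarrow\oa_{-i-1}$ is an
automorphism of $\L$ which exchanges $x$ and $y$. It carries $\eta_x$ to
a cocycle $\eta_y$ with the two values exchanged. Take
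$\eta=\eta_x+\eta_y$.
\end{proof}

\section{The Hochschild cohomology as a module over $\kk[\eta,\chi]$}

The cocycle $\chi=\zeta\zeta$ has values in $(\L_\sigma)_\sigma=\L$. We
use the same letters for cocycles and their classes. Then
$\eta\in\HH^d(\L)$ and $\chi\in\HH^4(\L)$ have even degree, so they
generate a central subalgebra $\kk[\eta,\chi]$ of $\HH^*(\L)$.

\begin{theorem}\label{finite}
For every finite-dimensional bimodule $M$, the $\kk[\eta,\chi]$-module
$\HH^*(\L,M)$ is finitely generated.
\end{theorem}

\begin{proof}
Let $z$ be an indeterminate. For an $n$-cocycle $f$ with values in $M$,
put
$$\ev(f)=\big(f([x]_n),\,f([y]_n)\big)\,z^n\in(M\oplus M)[z].$$
By Proposition~\ref{eta}, $\ev(\eta f)=z^d\ev(f)$. So the elements
$\ev(f)$ span a graded $\kk[z^d]$-submodule of the Noetherian
$\kk[z^d]$-module $(M\oplus M)[z]$. Choose cocycles $f_1,\dots,f_r$
whose images generate this submodule, and let
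$F(M)\subseteq\HH^*(\L,M)$ be the left $\kk[\eta]$-module generated by
their classes.

Every cocycle differs from a linear combination of the $\eta^jf_i$ by a
cocycle killed by $\ev$. Such a cocycle vanishes on $W$, so
Proposition~\ref{zeta} gives
$$\HH^*(\L,M)=F(M)+\HH^*(\L,M_\sigma)\,\zeta .$$
Substituting the same equation for $M_\sigma$, we obtain
$$\HH^*(\L,M)=F+\HH^*(\L,M)\,\chi,\qquad\text{where }
F=F(M)+F(M_\sigma)\,\zeta .$$
Induction on the degree yields $\HH^*(\L,M)=\sum_{j\geq0}F\chi^j$. The
left $\kk[\eta]$-module $F$ is finitely generated, and
$F\chi^j=\chi^jF$ by graded commutativity. This proves the theorem.
\end{proof}

\begin{proposition}\label{indep}
The classes $\eta$ and $\chi$ are algebraically independent over $\kk$.
\end{proposition}

\begin{proof}
Take $M=S=\L/\rrad$, so that $M_\sigma=M$. By \eqref{diff}, the complex
$\Hom(W,S)$ has zero differential. Every $S$-bimodule map $V_n\to S$
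extends to $(\rrad/\rrad^2)^{\ot_S n}$, in which $V_n$ embeds. The
resulting cochain is a cocycle, because each term of its coboundary
vanishes. Thus $\res$ is onto in all degrees, and
Proposition~\ref{zeta} gives
$$\dim\HH^n(\L,S)=\dim\HH^{n-2}(\L,S)+\dim\Hom(W_n,S).$$
The last term is positive when $m$ divides $n$, since then
$e_0V_ne_0\neq0$. Hence the dimensions of the spaces $\HH^n(\L,S)$ are
unbounded.

Suppose that $\eta$ and $\chi$ satisfy a non-zero polynomial relation.
We may take it to be homogeneous for the cohomological degree. Let
$\eta^a\chi^b$ be its monomial with the largest exponent of $\eta$. Then
$\kk[\eta,\chi]$ is spanned by the $\eta^i\chi^j$ with $i<a$ or $j<b$,
so it has dimension at most $a+b$ in each degree. By
Theorem~\ref{finite}, the dimensions of the $\HH^n(\L,S)$ are then
bounded, a contradiction.
\end{proof}

\section{Summary}

We can now read off the theorem of Snashall and Taillefer.

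\begin{theorem}[{\cite[Theorem~8.1]{ST}}]
Let $\kk$ be any field and let $m,N\geq1$. Then the $\kk$-algebra
$\HH^*(\L_N)$ is finitely generated. Its quotient $\HH^*(\L_N)/\N$ is
finitely generated and commutative, and has Krull dimension~$2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{finite} with $M=\L$, the ring $\HH^*(\L)$ is a finitely
generated module over $\kk[\eta,\chi]$. So it is a finitely generated
algebra, and so is its quotient by $\N$.

By graded commutativity, $\HH^*(\L)$ is commutative in characteristic~2,
and in any other characteristic its homogeneous elements of odd degree
square to zero. Hence $\HH^*(\L)/\N$ is commutative. Graded
commutativity also shows that each homogeneous nilpotent element
generates a nilpotent ideal, so every element of $\N$ is nilpotent. By
Proposition~\ref{indep}, $\N\cap\kk[\eta,\chi]=0$. Thus $\HH^*(\L)/\N$
is a finite extension of a polynomial ring in two variables, and its
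Krull dimension is~2.
\end{proof}

The theory of support varieties in \cite{EHSST} requires a graded
subalgebra $H$ of $\HH^*(\L)$ with two properties:
\begin{itemize}
\item[(Fg1)] $H$ is commutative and Noetherian, and $H^0=\HH^0(\L)$;
\item[(Fg2)] the $H$-module $\Ext^*_\L(\L/\rrad,\L/\rrad)$ is finitely
generated.
\end{itemize}
These conditions are noted in \cite{ST} for $N=1$. They hold for all
$N$, with $H$ generated by $\HH^0(\L)$, $\eta$ and $\chi$. The first is
clear. The second follows from Theorem~\ref{finite} and the standard
isomorphism of $\HH^*(\L)$-modules
$$\Ext^*_\L(\L/\rrad,\L/\rrad)\cong
\HH^*\big(\L,\Hom_\kk(\L/\rrad,\L/\rrad)\big).$$

\end{document}
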